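\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\hw}{\mathcal{H}_{\mathbf{w}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Oo}{{\Omega_0}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Multipliers of Hilbert spaces of Dirichlet series\\
by Fej\'er's method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of McCarthy's description of the multipliers of
the Bergman-like spaces of Dirichlet series. Averaging against the
Fej\'er kernel reduces both halves of the theorem to finite sums, for
which they follow from orthogonality and from counting terms.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A sequence $\mathbf{w}=\{w_n\}_{n\ge n_0}$ of positive weights determines
the Hilbert space
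\[
\hw=\Big\{ f(s)=\sum_{n\ge n_0}a_n n^{-s}\ :\
\|f\|^2=\sum_{n\ge n_0}|a_n|^2w_n<\infty\Big\}.
\]
A function $\phi$ is a \emph{multiplier} of $\hw$ if
$\phi\hw\subseteq\hw$, and $M_\phi$ is then the operator
$f\mapsto\phi f$.

We write $s=\sigma+it$ and $\Omega_\rho=\{s:\sigma>\rho\}$, and
$\|\phi\|_\Oo$ for the supremum of $|\phi|$ on $\Oo$. A function
belongs to $\D$ if it is the sum of a Dirichlet series in some
$\Omega_\rho$. Only the first facts about such series will be needed
\cite[Ch.~IX]{tit}: a series that converges somewhere converges
absolutely in some half-plane, its sum determines its coefficients, and
absolutely convergent series can be multiplied term by term.

H.~Hedenmalm, P.~Lindqvist and K.~Seip \cite{hls} proved that when
$w_n\equiv1$ the multiplier algebra is isometrically
$H^\infty(\Oo)\cap\D$. J.~McCarthy \cite[Theorem~1.11]{mc} extended this
to all weights $w_n=\int n^{-2\sigma}d\mu(\sigma)$, where $\mu$ is a
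measure on $[0,\infty)$ whose support contains $0$. Our purpose is to
give a simpler proof of his result, which is Theorem~\ref{main} below.

\medskip
The earlier proofs use different tools for the two inclusions. To show
that a bounded function is a multiplier, \cite{hls} and \cite{mc} invoke
H.~Bohr's theorem that its series converges uniformly in every
$\Omega_\varepsilon$, $\varepsilon>0$, and then F.~Carlson's mean value
theorem or a weighted form of it. E.~Stetler \cite{st} and C.~K.~Sahu
\cite{sa}, who treat further classes of weights, deduce this inclusion
from \cite{hls}. The converse is proved by factoring integers into
primes. In \cite{hls} one passes to the infinite polydisk. In \cite{mc}
one projects onto the series involving only finitely many primes, and
uses Euler products, almost periodicity and the Phragm\'en--Lindel\"of
theorem. The shortest argument we know is Stetler's
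\cite[Theorem~3.1]{st}, which keeps the projections and the Euler
products, and then uses the reproducing kernels of the projected spaces.
Both \cite{mc} and \cite{st} finish with Montel's theorem.

Of all these tools we keep only Montel's theorem. The multiplier norm
and the supremum norm are both invariant under vertical translation, so
neither increases when translates are averaged against the Fej\'er
kernel. The average is a finite sum, and for finite sums the two norms
are easily seen to be equal. This gives both inclusions.

The ingredients are classical. The averages are the typical means of
M.~Riesz \cite{hr}, which are a known substitute for Bohr's theorem in
the study of bounded general Dirichlet series; see I.~Schoolmann
\cite{sch} and F.~Bayart \cite{bay}. Taking Fej\'er means of a
multiplier is standard for spaces on the unit disk; see A.~Shields
\cite{sh}. High powers of a multiplier are used in \cite{hls} and
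\cite{mc}, and the idea of counting the terms in a power comes from
Bohr's proof of Kronecker's theorem \cite[Ch.~XXIII]{hw}. What we have
not found elsewhere is the observation that together they prove the
whole multiplier theorem.

\section{Dirichlet Polynomials}

From now on $\mu$ is a positive Radon measure on $[0,\infty)$ with $0$
in its support, and $n_0$ is a positive integer such that the weights
\begin{equation}\label{weights}
w_n=\int_{[0,\infty)} n^{-2\sigma}\,d\mu(\sigma),\qquad n\ge n_0,
\end{equation}
are finite. For every $\sigma>0$ we have
$w_n\ge\mu([0,\sigma])\,n^{-2\sigma}>0$. By the Cauchy--Schwarz
inequality, the series in $\hw$ therefore converge absolutely in
$\Omega_{1/2}$ and point evaluations there are continuous. So $M_\phi$
is bounded for every multiplier $\phi$, by the closed graph theorem.

The same lower bound on $w_n$ controls each \emph{single term} of a
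series $f=\sum a_nn^{-s}$ in $\hw$ on the whole of $\Oo$. With
$C_\sigma=\mu([0,\sigma])^{-1/2}$,
\begin{equation}\label{term}
|a_nn^{-s}|\le C_\sigma\|f\|,\qquad s\in\Oo,\ n\ge n_0 .
\end{equation}

\begin{lemma}\label{poly}
Every Dirichlet polynomial $P(s)=\sum_{k=1}^N b_kk^{-s}$ is a multiplier
of $\hw$, and $\|M_P\|=\|P\|_\Oo$.
\end{lemma}

\begin{proof}
The mean value of $t\mapsto(m/n)^{it}$ is $1$ if $m=n$ and $0$
otherwise. So if $f$ is a finite sum in $\hw$, expanding the square
gives
\[
\|f\|^2=\int_{[0,\infty)}\Big(\lim_{T\to\infty}\frac1{2T}
\int_{-T}^T|f(\sigma+it)|^2\,dt\Big)\,d\mu(\sigma).
\]
The same formula holds for $Pf$, and $|P|\le\|P\|_\Oo$ on the closure of
$\Oo$. Hence $\|Pf\|\le\|P\|_\Oo\|f\|$. This extends to all $f$ in
$\hw$, because the coefficients of $Pf$ up to any given index depend
only on those of $f$ up to that index.

For the reverse inequality, let $g(s)=n_0^{-s}$. The indices that occur
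in $P^jg$ have the form $n_0\,1^{j_1}2^{j_2}\cdots N^{j_N}$ with
$0\le j_k\le j$, so there are at most $(j+1)^N$ of them. Fix $s$ in
$\Oo$ and apply (\ref{term}) to each term:
\[
|P(s)|^j\,|g(s)|\ \le\ (j+1)^N C_\sigma\|P^jg\|
\ \le\ (j+1)^N C_\sigma\|M_P\|^j\|g\| .
\]
Taking $j^{\rm th}$ roots and letting $j\to\infty$ gives
$|P(s)|\le\|M_P\|$.
\end{proof}

\section{Multipliers}

For $R>0$, the Fej\'er kernel $K_R(\tau)=(1-\cos R\tau)/(\pi R\tau^2)$
is a probability density on $\R$ whose Fourier transform is
$(1-|x|/R)_+$ (see \cite[Ch.~VI]{ka}). In particular,
\begin{equation}\label{fejer}
\int_\R k^{-i\tau}K_R(\tau)\,d\tau=\Big(1-\frac{\log k}{R}\Big)_+,
\qquad k\ge1 .
\end{equation}
To $\phi(s)=\sum_{k\ge1} b_kk^{-s}$ in $\D$ we attach the Dirichlet
polynomials
\[
P_R(s)=\sum_{k<e^R}\Big(1-\frac{\log k}{R}\Big)\,b_kk^{-s}.
\]
In a half-plane where the series of $\phi$ converges absolutely, $P_R$
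tends pointwise to $\phi$ as $R\to\infty$, and termwise integration
gives
\begin{equation}\label{average}
P_R(s)=\int_\R\phi(s+i\tau)K_R(\tau)\,d\tau .
\end{equation}

The next theorem is McCarthy's \cite{mc}. Taking $\mu$ to be the unit
mass at $0$, and $n_0=1$, gives the theorem of \cite{hls}.

\begin{theorem}\label{main}
For the weights (\ref{weights}), a function $\phi$ on $\Omega_{1/2}$ is
a multiplier of $\hw$ if and only if it extends to a function in
$H^\infty(\Oo)\cap\D$. In that case $\|M_\phi\|=\|\phi\|_\Oo$.
\end{theorem}

\begin{proof}
There are two things to show.

\smallskip\noindent
(A) Every $\phi$ in $H^\infty(\Oo)\cap\D$ is a multiplier, and
$\|M_\phi\|\le\|\phi\|_\Oo$.

\noindent
(B) Every multiplier $\phi$ lies in $\D$ and extends analytically to
$\Oo$, with $\|\phi\|_\Oo\le\|M_\phi\|$.

\medskip
Proof of (A): As $\phi$ is bounded and analytic in $\Oo$, the integral
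in (\ref{average}) is analytic there, with modulus at most
$\|\phi\|_\Oo$. By the identity theorem it equals $P_R$ throughout
$\Oo$. So Lemma~\ref{poly} gives
\[
\|P_Rf\|\le\|\phi\|_\Oo\|f\|,\qquad f\in\hw .
\]
Each coefficient of $P_Rf$ is a finite sum, which tends to the
corresponding coefficient of $\phi f$ as $R\to\infty$. By Fatou's lemma,
$\phi f$ is in $\hw$ and $\|\phi f\|\le\|\phi\|_\Oo\|f\|$.

\medskip
Proof of (B): The functions $g=n_0^{-s}\phi$ and $h=(n_0+1)^{-s}\phi$
are in $\hw$, and $(n_0+1)^{-s}g=n_0^{-s}h$. If the index $n$ occurs in
$g$, then $n_0$ must divide $(n_0+1)n$, and hence $n$. Thus
$\phi=n_0^sg$ is a Dirichlet series $\sum b_kk^{-s}$, absolutely
convergent in $\Omega_{1/2}$.

Let $f=\sum a_mm^{-s}$ be in $\hw$. Vertical translations are unitary on
$\hw$, so for real $\tau$,
\[
\|\phi(\cdot+i\tau)f\|=\|\phi\,f(\cdot-i\tau)\|\le\|M_\phi\|\,\|f\| .
\]
The $n^{\rm th}$ coefficient of $\phi(\cdot+i\tau)f$ is
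$c_n(\tau)=\sum_{km=n}b_kk^{-i\tau}a_m$, and by (\ref{fejer}) that of
$P_Rf$ is $\int c_n(\tau)K_R(\tau)\,d\tau$. The Cauchy--Schwarz
inequality now gives
\[
\|P_Rf\|^2\ \le\ \int_\R\sum_{n\ge n_0}|c_n(\tau)|^2w_n\,K_R(\tau)\,d\tau
\ \le\ \|M_\phi\|^2\|f\|^2 .
\]
By Lemma~\ref{poly}, $\|P_R\|_\Oo\le\|M_\phi\|$ for every $R$. By
Montel's theorem, $P_R$ converges along some sequence $R\to\infty$ to an
analytic function on $\Oo$ of modulus at most $\|M_\phi\|$. On
$\Omega_{1/2}$ this limit is $\phi$.
\end{proof}

The divisibility argument at the start of (B) is the only arithmetic in
the proof, and it is unnecessary when $n_0=1$. So if $\mu$ is finite,
the proof applies unchanged with the positive integers replaced by any
set of reals $1=\nu_1<\nu_2<\cdots$ that is closed under multiplication
and has $\sum\nu_n^{-\rho}<\infty$ for some $\rho>0$, and with
$\Omega_{\rho/2}$ in place of $\Omega_{1/2}$. Neither unique
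factorization nor any separation of the $\nu_n$ is required.

\begin{thebibliography}{99}

\bibitem{bay} F.~Bayart, Convergence and almost sure properties in Hardy
spaces of Dirichlet series, arXiv:2101.02990.

\bibitem{hr} G.~H.~Hardy and M.~Riesz, \emph{The General Theory of
Dirichlet's Series}, Cambridge University Press, 1915.

\bibitem{hw} G.~H.~Hardy and E.~M.~Wright, \emph{An Introduction to the
Theory of Numbers}, 5th ed., Oxford University Press, 1979.

\bibitem{hls} H.~Hedenmalm, P.~Lindqvist and K.~Seip, A Hilbert space of
Dirichlet series and systems of dilated functions in $L^2(0,1)$,
\emph{Duke Math. J.} 86 (1997), 1--37.

\bibitem{ka} Y.~Katznelson, \emph{An Introduction to Harmonic Analysis},
3rd ed., Cambridge University Press, 2004.

\bibitem{mc} J.~E.~McCarthy, Hilbert spaces of Dirichlet series,
arXiv:math/0210314.

\bibitem{sa} C.~K.~Sahu, Multipliers of the Hilbert spaces of Dirichlet
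series, \emph{New York J. Math.} 29 (2023), 323--334.

\bibitem{sch} I.~Schoolmann, On Bohr's theorem for general Dirichlet
series, arXiv:1812.04925.

\bibitem{sh} A.~L.~Shields, Weighted shift operators and analytic
function theory, in \emph{Topics in Operator Theory}, Math. Surveys 13,
Amer. Math. Soc., 1974, 49--128.

\bibitem{st} E.~Stetler, Multipliers on Hilbert spaces of Dirichlet
series, arXiv:1401.3286.

\bibitem{tit} E.~C.~Titchmarsh, \emph{The Theory of Functions}, Oxford
University Press, 1932.

\end{thebibliography}
\end{document}
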